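# Exact phase-separation boundary for interacting particles in the Aubry-André chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider spinless fermions with nearest-neighbor attraction $V<0$ in an Aubry-André potential of strength $\mu$. Simulations have found a metal which survives at commensurate densities and ends near $V=-2$ in a phase-separated insulator. We determine the boundary of this insulator exactly. For the golden mean and all sufficiently small $\mu$, we prove that the particles separate completely, at any density, if and only if $|V|$ is at least the norm of the single-particle Hamiltonian. We also obtain the ground-state energy near this line rigorously to order $\mu^4$. On this scale the first-order transition of the clean chain opens into a region of two coexisting liquids. Combined with the standard Luttinger-liquid criterion, the results give the whole metallic region at small commensurate densities $\rho$. It closes at $\mu\propto\rho^{1/4}$.

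## I. Introduction

The Aubry-André chain is one of the few models with an exactly located metal-insulator transition (MIT). A single particle is extended for $\mu<1$ and localized for $\mu>1$ [1]. At finite density with nearest-neighbor interaction $V$, the chain was studied by exact diagonalization [2] and then by Schuster, Römer, and Schreiber [3] with the density-matrix renormalization group (DMRG). At densities commensurate with the potential, Ref. [3] found a metal only for attractive interaction. On one side it ends in a Peierls-like transition near $V=-\sqrt2$, as expected from the renormalization group [4]. On the other side it ends in phase separation. This second boundary starts at $V=-2$ and appeared to move to stronger attraction with increasing $\mu$, but it was difficult to follow numerically.

Later simulations have clarified the transition near $\mu=1$ [5–7] and the renormalization of the Luttinger parameter [8]. The rigorous results of Mastropietro [9] require weak interaction and do not reach $V\approx-2$. There, exact results exist for periodic potentials. For a staggered potential the phase-separation boundary is known [10,11], because the Hamiltonian splits into non-negative bond terms. For sparse periodic fields it has been obtained from the single-particle instability [12]. In a quasiperiodic potential the bond decomposition overestimates the shift of the boundary by a factor of two. The single-particle instability gives only a one-sided bound, since droplets of several particles may bind first. We know of no analytical determination of the boundary in this case.

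In the present paper we show that a coefficient of order $\mu^4$ decides whether such droplets bind. For the golden mean they do not. The boundary is then given, for a whole interval of $\mu$, by the edge of the single-particle spectrum. The same calculation yields the equation of state of the adjacent liquid.

Section II introduces the model and the method. Section III states and proves the results, which hold at all densities. Section IV applies them to commensurate densities; its discussion of the Peierls-like transition uses Luttinger-liquid theory and is not rigorous. Section V concludes.

## II. The Hamiltonian at finite density and a sum of squares

We consider $N$ fermions on a ring of $M$ sites,
$$H=-\sum_m T_m+V\sum_m n_mn_{m+1}+\sum_m v_mn_m,\tag{1}$$
where $T_m=c^\dagger_{m+1}c_m+{\rm h.c.}$, $v_m=2\mu\cos\theta_m$, and $\theta_m=\alpha m+\beta$. The number $\alpha/2\pi\in(0,1)$ is irrational. The golden mean case is $\alpha/2\pi=(\sqrt5-1)/2$. Let $E(\Phi)$ be the ground-state energy with boundary twist $\Phi$. As in Ref. [3], the phase sensitivity is $M\Delta E=M(-1)^N[E(0)-E(\pi)]$.

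The single-particle Hamiltonian on the infinite chain is called $h$. Its spectrum is independent of $\beta$ and symmetric about zero, so its bottom is $-\|h\|$. We use the abbreviations
$$U=-V,\qquad \gamma=\frac{\mu}{\sin(\alpha/2)},\qquad \phi_m=\theta_m+\frac\alpha2,\qquad g_m=\gamma\sin\phi_m,$$
together with $j_m=n_m-n_{m+1}$, $D_m=j_m^2$, $\rho=N/M$, and $x=\rho(1-\rho)$. Since $v_m=g_m-g_{m-1}$, for finitely many particles on the infinite chain
$$\tilde H\equiv H+UN=\sum_m\Big[-T_m+\frac U2D_m+g_mj_m\Big].\tag{2}$$
Placing a state of the ring on the sites $1,\dots,M$ of the infinite chain changes its energy by $O(1)$, uniformly in $M$, $N$, and $\Phi$. The same holds for replacing $\alpha$ by the Fibonacci approximants of Ref. [3].

Cutting a bond costs bounded energy, and the phases $\theta_m$ are equidistributed. The usual subadditivity argument therefore gives the limit $e(\rho)=\lim(E+UN)/M$, uniformly in $\rho$. It is convex and independent of $\beta$ and $\Phi$. A single filled block has $\langle\tilde H\rangle=O(1)$, so $e\le0$, with $e(0)=e(1)=0$. We speak of *complete phase separation* if $e\equiv0$.

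The operator $\tilde H$ increases with $U$. Let $U_c$ be the smallest $U$ for which $\tilde H\ge0$. For $U\ge U_c$ we have $e\equiv0$. For $U<U_c$ some finitely supported state has negative energy. It can be repeated at a positive density of places with nearly the same phase. Convexity then gives $e(\rho)<0$ for all $0<\rho<1$. Thus $U_c$ is the boundary of complete phase separation at every density.

Our tool is the following identity. Let $n^m$ be the configuration $n$ with sites $m$ and $m+1$ exchanged. Let $A_m(n)$ be bounded real functions which do not depend on $n_m$ and $n_{m+1}$. The hopping elements of $\tilde H$ in the ordered occupation basis equal $-1$. Expanding the square therefore shows that
$$\langle\Psi|\tilde H|\Psi\rangle=\sum_m\sum_{n:\,j_m=1}\big|e^{A_m/2}\Psi(n)-e^{-A_m/2}\Psi(n^m)\big|^2+\sum_nW(n)|\Psi(n)|^2,\tag{3}$$
$$W=\sum_m\Big[\frac U2D_m+g_mj_m-D_me^{j_mA_m}\Big].\tag{4}$$
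Hence $\tilde H\ge W$. This is a version of Barta's local-energy bound [13] in which $A$ need not derive from a wave function. We shall choose $A$ so that $W\ge0$ for every configuration.

## III. Arbitrary particle densities

### A. The boundary and the ground-state energy

The coefficient which governs the problem is
$$B=\frac1{16}\Big[\frac2{\sin^2\alpha}-\frac1{|\sin\alpha|}-6\cot^2\frac\alpha2\Big].\tag{5}$$
For the golden mean the three terms in the bracket are $4.383$, $-1.480$, and $-0.907$, so that $B\approx0.125$.

**Theorem 1.** *(a) For every $\mu$,*
$$\max(\|h\|,2\gamma)\le U_c\le2\sqrt{1+\gamma^2}.$$
*For $U>U_c$ and every $N$, the phase sensitivity obeys $M|\Delta E|\le C/[(U-U_c)M]$, where $C$ depends only on $U$ and $\gamma$.*

*(b) If $B>0$, in particular for the golden mean, there is $\mu_0(\alpha)>0$ such that*
$$U_c=\|h\|\qquad\text{for all }0<\mu<\mu_0.\tag{6}$$

**Theorem 2.** *Let $\delta=U-\|h\|$, and let $f^{**}$ be the convex envelope on $[0,1]$ of*
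$$f(\rho)=\delta\,x+B\gamma^4x^2.\tag{7}$$
*As $(\delta,\gamma)\to(0,0)$, uniformly in $\rho$,*
$$e(\rho)=f^{**}(\rho)+o(|\delta|+\gamma^4).\tag{8}$$

Along the way we find
$$\|h\|=2+\frac{\gamma^2}2+u_4\gamma^4+O(\gamma^5),\qquad u_4=\frac1{32\sin^2\alpha}-\frac1{16\sin^2(\alpha/2)}.\tag{9}$$

Neither the sign condition nor a bound on $\mu$ can be dropped from Theorem 1(b). For $B<0$, which holds for small $\alpha$, Theorem 2 gives $e(1/2)<0$ at $\delta=0$, so $U_c>\|h\|$ at small $\mu$. For large $\mu$ one has $2\gamma>2+2\mu\ge\|h\|$.

*Proof of Theorem 1(a).* For one particle, $\tilde H=U+h$. A filled block on the sites $m+1,\dots,m'$ has energy $U+g_{m'}-g_m$, whose infimum is $U-2\gamma$. This gives the lower bound. The choice $\sinh A_m=g_m$ gives $W=\sum_m(U/2-\sqrt{1+g_m^2})D_m$, and hence the upper bound.

On the ring, $H+UN\ge\frac12(U-U_c)\sum_mD_m-C$, while $E+UN\le C$. Thus $\langle\sum_mD_m\rangle\le4C/(U-U_c)$ in any ground state. Following Ref. [14], apply $\exp(\pm i\pi\sum_m mn_m/M)$ to a ground state at twist $\Phi$. Use both resulting states as trial states at twist $\Phi+\pi$ and average their energies. Since $T_m\le D_m$,
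$$E(\Phi+\pi)-E(\Phi)\le\Big(1-\cos\frac\pi M\Big)\Big\langle\sum_mD_m\Big\rangle.$$
Taking $\Phi=0$ and $\Phi=\pi$ proves the claim. ∎

The rest of this section proves Theorems 1(b) and 2. Constants may depend on $\alpha$ and on the lengths $R$ and $\ell$ introduced below, but not on $M$, $N$, or $\gamma$.

### B. The single-particle problem

A positive solution of $(h+\|h\|)\psi=0$ corresponds, through $e^{a_m}=\psi_{m+1}/\psi_m$, to a solution of
$$e^{a_m}+e^{-a_{m-1}}=\|h\|+v_m.\tag{10}$$
We first insert formal series $a_m=\sum_{k\ge1}\gamma^ka^{(k)}(\phi_m)$ and $\|h\|=2+\sum_{k\ge1}\gamma^ku_k$. At order $k$, the difference $a^{(k)}(\phi)-a^{(k)}(\phi-\alpha)$ must equal $u_k$ plus a known trigonometric polynomial. As $\alpha/2\pi$ is irrational, this uniquely determines $u_k$ and a trigonometric polynomial $a^{(k)}$ of zero mean. One finds $a^{(1)}=\sin\phi$ and $u_2=1/2$. Only harmonics with the parity of $k$ occur at order $k$, so $u_1=u_3=0$.

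**Lemma 1.** *For small $\gamma$, Eq. (10) has a real solution. This solution and $\|h\|$ agree with their formal series up to errors $O(\gamma^5)$, uniformly in $m$.*

*Proof.* Truncate the series after $\gamma^9$ and call the results $\hat a_m$ and $\hat U$. Since $\hat a$ is a trigonometric polynomial of zero mean, there is a sequence $\hat\psi_m=1+O(\gamma)$ with $\hat\psi_{m+1}/\hat\psi_m=e^{\hat a_m}$. It satisfies $(h+\hat U)\hat\psi=O(\gamma^{10})\hat\psi$. With $t_m=\hat\psi_m\hat\psi_{m+1}$ and any real, finitely supported $z$,
$$\langle\hat\psi z|h+\hat U|\hat\psi z\rangle=\sum_mt_m(z_{m+1}-z_m)^2+O(\gamma^{10})\sum_mz_m^2.$$
The first term is non-negative, and it is negligible for slowly varying $z$. Hence $\|h\|=\hat U+O(\gamma^{10})$.

The positive ground states of $h$ on growing intervals, normalized at the origin, have bounded ratios of neighboring amplitudes. A subsequence therefore converges to a positive solution $\psi$ of $(h+\|h\|)\psi=0$. Put $z=\psi/\hat\psi$ and $\xi_m=t_m(z_{m+1}/z_m-1)>-t_m$. The equation for $\psi$ becomes
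$$\xi_m=\xi_{m-1}-\frac{\xi_{m-1}^2}{t_{m-1}+\xi_{m-1}}+\epsilon_m,\qquad|\epsilon_m|\le\epsilon,$$
with a positive $\epsilon=O(\gamma^{10})$. We have $t_m\le2$. If some $\xi_m<-2\sqrt\epsilon$, all later values would decrease by at least $\epsilon$ per step, contradicting $\xi_m>-2$. Thus $z_{m+1}/z_m\ge1-O(\gamma^5)$. The same argument with $m\to-m$ gives the opposite bound. ∎

We denote by $a'_m$ the corresponding solution for the potential $-v$, that is, for the phase $\beta+\pi$. It describes a single hole.

### C. Expansion of the local energy

Write $n_X=\prod_{i\in X}n_i$. A *local density* $p_m$ is a real, finite linear combination of terms $e^{ik\phi_m}n_{m+X}$ with $X$ finite and nonempty. Its *mean* is the polynomial in $\rho$ obtained by dropping all terms with $k\ne0$ and replacing $n_{m+X}$ by $\rho^{|X|}$. A *field* $Y_m$ is a combination of the same kind in which $X$ may be empty but contains neither $0$ nor $1$.

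**Lemma 2.** *If $p$ has zero mean, there is a field $Y$ such that $\sum_mp_m=\sum_mj_mY_m$ for all finite configurations. It contains only harmonics $k$ which occur in $p$.*

*Proof.* Let $X'$ arise from $X$ by moving an element $i$ to a vacant place $i+1$. Then $n_{m+X}-n_{m+X'}=j_{m+i}\,n_{m+X\setminus\{i\}}$, which has the required form after a shift of $m$. Any two sets of equal size are connected by such moves and their inverses. This settles the terms with $k=0$, whose coefficients sum to zero for each $|X|$. For $k\ne0$ we compare $X$ with $X+1$. It follows that $(1-e^{-ik\alpha})\sum_me^{ik\phi_m}n_{m+X}$ has the required form, and the prefactor is nonzero. Finally we take real parts. ∎

Decompositions of this type are familiar from Varadhan's treatment of nongradient lattice gases [15].

We now set $\delta=0$ and choose
$$A=s+Y,\qquad s_m=g_m-\frac{g_m^3}6,\qquad Y=\gamma^2Y^{(2)}+\gamma^3Y^{(3)}+\gamma^4Y^{(4)},$$
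with fields $Y^{(k)}$ to be determined. Since $\sinh s_m=g_m+O(\gamma^5)$, Eq. (4) becomes
$$W=\sum_mD_m\Big[w_m-e^{j_ms_m}\big(e^{j_mY_m}-1\big)+O(\gamma^5)\Big],\tag{11}$$
$$w_m=\frac U2-\cosh s_m=\frac{\gamma^2}4\cos2\phi_m+\gamma^4\Big(\frac{u_4}2+\frac{\sin^4\phi_m}8\Big)+O(\gamma^5).$$

*Second order.* This order vanishes if
$$\sum_mj_mY^{(2)}_m=\Gamma\equiv\frac14\sum_mD_m\cos2\phi_m.\tag{12}$$
Fix an integer $R\ge2$. With $\sigma_m=2n_m-1$ we put
$$Y^{(2)}_m=2\sum_i\sigma_i\,(J_{i,m+1}-J_{i,m}),\qquad J_{i,m}=J_{|i-m|}\cos(\theta_i+\theta_m).\tag{13}$$
The sum runs over the sites $i\ne m,m+1$ within distance $R$ of both $m$ and $m+1$. Comparing coefficients of $\sigma_m\sigma_{m+r}-1$ shows that Eq. (12) holds if, for $1\le r\le R$,
$$\sum_{r'=r\pm1,\ 1\le r'\le R}(J_r-J_{r'}\cos\alpha)=\begin{cases}1/16,&r=1,\\0,&r>1.\end{cases}$$
The matrix of this system is symmetric and bounded below by $1-|\cos\alpha|>0$. For $R=\infty$ the solution is
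$$J_r=\frac{\lambda^{r-1}}{16|\sin\alpha|},\qquad\lambda=\frac{\cos\alpha}{1+|\sin\alpha|}.\tag{14}$$
For finite $R$, this sequence violates only the last equation, by $O(|\lambda|^R)$. Hence $Y^{(2)}$ converges uniformly as $R\to\infty$.

*Third order.* The term of order $\gamma^3$ is $-\sum_m(D_mY^{(2)}_m\sin\phi_m+j_mY^{(3)}_m)$. Its first part contains only odd harmonics. By Lemma 2 it is cancelled by a field $Y^{(3)}$ with odd harmonics.

*Fourth order.* What remains is $\gamma^4\sum_m(p^{(4)}_m-j_mY^{(4)}_m)$, where $p^{(4)}$ is a local density independent of $Y^{(4)}$. We need only its mean, which can be found without knowing $Y^{(3)}$.

Let $P_y$ be the product measure on the sites $1,\dots,M$ with odds $e^{y+2S_m}$ for occupation of site $m$. Here
$$S_{m+1}-S_m=s_m,\qquad S_m=-\frac{\gamma\cos\theta_m}{2\sin(\alpha/2)}+O(\gamma^3),$$
and we write $\rho=1/(1+e^{-y})$. Locally, $P_y$ differs by $O(\gamma)$ from the uniform product measure of density $\rho$. For $M\to\infty$, therefore, $\langle W\rangle_y/M$ equals $\gamma^4$ times the mean of $p^{(4)}$, up to $O(\gamma^5)$.

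On the other hand, the weights $P_y(n)e^{j_ms_m}$ are invariant under $n\to n^m$. The term of Eq. (11) linear in $Y$ thus averages to zero, and
$$\frac{\langle W\rangle_y}M\to\overline{w_m\langle D_m\rangle_y}-\gamma^4q_R+O(\gamma^5),\qquad q_R=x\,\overline{\langle(Y^{(2)}_m)^2\rangle}.\tag{15}$$
The bar denotes the average over $m$, and $\langle\cdot\rangle$ refers to the uniform measure.

For the first term, let $\kappa=\cot(\alpha/2)$ and $y_m=y+S_m+S_{m+1}=y-\gamma\kappa\cos\phi_m+O(\gamma^3)$. Then
$$\langle D_m\rangle_y=\frac{\cosh s_m}{\cosh y_m+\cosh s_m}.$$
Its expansion is
$$2x-2x(1-2\rho)\gamma\kappa\cos\phi_m+\gamma^2x\big[(1-6x)\kappa^2\cos^2\phi_m+(1-2x)\sin^2\phi_m\big]+O(\gamma^3),$$
so that
$$\overline{w_m\langle D_m\rangle_y}=\gamma^4\Big[\Big(u_4+\frac3{32}\Big)x+\frac{\kappa^2x(1-6x)-x(1-2x)}{16}\Big]+O(\gamma^5).\tag{16}$$

For the second term, write $\sigma_m=2\rho-1+\zeta_m$, with $\langle\zeta_m^2\rangle=4x$ and $(2\rho-1)^2=1-4x$. Since $Y^{(2)}$ is linear in $\sigma$, $q_R$ is a combination of $x$ and $x^2$. For $R=\infty$ we have
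$$j_mY^{(2)}_m=\Lambda(n^m)-\Lambda(n),\qquad\Lambda=\sum_{i<m}J_{i,m}\sigma_i\sigma_m.$$
The uniform measure is invariant under exchanges, so Eq. (12) gives $q_\infty=-\lim{\rm Cov}(\Lambda,\Gamma)/M$.

By Eq. (14), $\sum_rJ_r\cos r\alpha=\cos\alpha/(32\sin^2\alpha)$. The parts of $\Lambda$ and $\Gamma$ linear in $\zeta$ are $(2\rho-1)\sum_m\zeta_m\cos2\theta_m$ multiplied by $\cos\alpha/(16\sin^2\alpha)$ and by $-\frac14\cos\alpha$, respectively. Their nearest-neighbor quadratic parts are $\sum_m\zeta_m\zeta_{m+1}\cos2\phi_m$ multiplied by $J_1$ and by $-\frac18$. Therefore
$$q_\infty=\frac{x(1-4x)\cot^2\alpha}{32}+\frac{x^2}{16|\sin\alpha|}.\tag{17}$$

Equations (15)–(17) show that the mean of $p^{(4)}$ has the form $b_Rx+B_Rx^2$, where $B_R\to B$ as $R\to\infty$. The local density
$$F_m=n_mn_{m+1}(1-n_{m+2})(1-n_{m+3})$$
has mean $x^2$, and $D_m/2$ has mean $x$. By Lemma 2 we can thus choose $Y^{(4)}$ such that
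$$W=\gamma^4\sum_m\Big(\frac{b_R}2D_m+B_RF_m\Big)+\sum_mD_mr_m,\qquad|r_m|\le C\gamma^5.\tag{18}$$
There is a length $L\ge3$, depending on $R$ but not on $\gamma$, such that $A_m$ and $r_m$ involve only the sites $m-L,\dots,m+L+1$.

### D. Isolated particles and holes

The term $F_m$ vanishes for a single particle and for a single hole. To obtain an exact boundary, we must remove the remainder in Eq. (18) for these two cases. By a single hole we mean a hole in the middle of a long filled block, with the contribution of the block subtracted.

Let $A^0_m$ and $A^1_m$ be the values of $A_m$ in empty and in filled surroundings. Their coefficients of $\gamma$, $\gamma^2$, and $\gamma^3$ contain no constant harmonic. Adding $c+c'(n_{m-1}+n_{m+2})$ to $Y^{(4)}_m$ does not change $\sum_mj_mY^{(4)}_m$. With suitable $c$ and $c'$, the coefficients of $\gamma^4$ have zero mean as well.

For a single particle at site $m$, Eqs. (4) and (18) give
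$$\|h\|+v_m-e^{A^0_m}-e^{-A^0_{m-1}}=b_R\gamma^4+O(\gamma^5).$$
The formal solution of Eq. (10) is unique. Hence $b_R=0$ and, by Lemma 1, $A^0_m=a_m+O(\gamma^5)$. Inserting $b_R=0$ into Eqs. (15)–(17) yields the value of $u_4$ in Eq. (9). For a single hole,
$$W=\|h\|-v_m-e^{-A^1_m}-e^{A^1_{m-1}},$$
and in the same way $A^1_m=-a'_m+O(\gamma^5)$.

We now redefine $A_m$ to be exactly $a_m$ when all other sites in its range are empty, and exactly $-a'_m$ when they are all filled. This changes $A$ by $O(\gamma^5)$, so Eq. (18) remains valid. In addition, $W$ now vanishes exactly for a single particle and for a single hole.

In an arbitrary configuration, call a particle *isolated* if no other particle lies within distance $L+1$, and likewise for holes. For an isolated particle or hole at $m$, the sum $r_{m-1}+r_m$ has the same value as for a single particle or hole, namely zero. Every other bond with $D_m=1$ joins a non-isolated particle to a non-isolated hole. The window $[m-L-1,m+L+2]$ then contains at least two particles and two holes.

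Fix $\ell\ge2L+4$. For a window $I$ of $\ell$ consecutive sites, let $k_I$ be its particle number. Put $\chi_I=1$ if $2\le k_I\le\ell-2$, and $\chi_I=0$ otherwise. We have shown that, at $\delta=0$,
$$W\ge B_R\gamma^4\sum_mF_m-C\gamma^5\sum_I\chi_I.\tag{19}$$
For $\delta\ne0$ and the same $A$, the term $\frac\delta2\sum_mD_m$ is added to both sides.

### E. Lower bounds on the energy

The remainder in Eq. (19) can be nonzero where $F$ vanishes. We therefore spread $F$ over the window.

Let $p_I$ be a function of the occupations in $I$, the same for all windows, which vanishes on the empty window. Let $p^{\rm s}_I$ be its average over permutations of the sites of $I$. The configurations with given $k_I$ form a connected graph under neighbor exchanges. Thus there is a function $G_I$ with
$$p_I-p^{\rm s}_I=\sum_{m:\ m,m+1\in I}\big[G_I(n^m)-G_I(n)\big],\qquad|G_I|\le C\max|p_I|.$$
We take $G_I=0$ in each sector $k_I$ on which $p_I$ vanishes identically. Define $Z_m$ by
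$$j_mZ_m=\sum_{I\ni m,m+1}\big[G_I(n^m)-G_I(n)\big].$$
Both sides are odd under $n\to n^m$, so $Z_m$ can be taken independent of $n_m$ and $n_{m+1}$. By Eq. (4), replacing $A$ by $A+Z$ changes $W$ by
$$-\sum_I(p_I-p^{\rm s}_I)+O\Big(\sum_mD_m|Z_m|\,(\gamma+|Z_m|)\Big).\tag{20}$$

*Proof of Theorem 1(b).* Choose $R$ such that $B_R>0$, and set $\delta=0$. Take $p_I=B_R\gamma^4F_m$, where $m$ is the first site of $I$. Then $p^{\rm s}_I=B_R\gamma^4Q(k_I)$ with
$$Q(k)=\frac{k(k-1)(\ell-k)(\ell-k-1)}{\ell(\ell-1)(\ell-2)(\ell-3)},\qquad Q(k_I)\ge\ell^{-4}\chi_I.$$
Since $p_I$ vanishes whenever $\chi_I=0$, the error in Eq. (20) is at most $C\gamma^5\sum_I\chi_I$. Together with Eq. (19) this gives
$$\tilde H\ge W\ge\gamma^4\big(B_R\ell^{-4}-C\gamma\big)\sum_I\chi_I.$$
The right side is non-negative for small $\gamma$. Hence $U_c\le\|h\|$, and part (a) gives equality. ∎

*Lower bound in Theorem 2.* Take $p_I=\frac\delta2D_m+B_R\gamma^4F_m$. Its average is
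$$p^{\rm s}_I=\delta\,\frac{k_I(\ell-k_I)}{\ell(\ell-1)}+B_R\gamma^4Q(k_I).$$
For configurations on the sites $1,\dots,M$, with $M\ge\ell$, Eqs. (19) and (20) yield
$$W\ge\sum_If(k_I/\ell)-M(|\delta|+\gamma^4)\Big[\frac{C_0}\ell+C_0|B_R-B|+C(\gamma+|\delta|)\Big].$$
Here $C_0$ depends only on $\alpha$. The sum runs over the $M+\ell-1$ windows which meet these sites, and $\sum_Ik_I/\ell=N$. We use $f\ge f^{**}$ and Jensen's inequality, and let $M\to\infty$. The bracket can be made arbitrarily small by choosing first $R$, then $\ell$, and finally $\gamma$ and $\delta$. Thus $e\ge f^{**}-o(|\delta|+\gamma^4)$.

### F. Upper bound on the energy

On the sites $1,\dots,M$ we use the Jastrow state
$$\Psi(n)\propto P_y(n)^{1/2}e^{\gamma^2\Lambda(n)},$$
with the couplings (14). The measure $\Psi^2$ is a product measure perturbed by an exponentially decaying pair interaction of strength $O(\gamma^2)$. For small $\gamma$ it has a convergent high-temperature expansion [16]. The expectation of a local function $O$ is therefore $\langle O\rangle_y+2\gamma^2{\rm Cov}_y(O,\Lambda)+O(\gamma^4)$, uniformly in $y$ and $M$.

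We evaluate the energy from Eq. (3) with $A=s$. Away from the ends and for $j_m=1$, we have $\Psi(n^m)/\Psi(n)=\exp(s_m+\gamma^2Y^{(2)}_m)$. The sum of squares thus contributes $\gamma^4q_\infty+O(\gamma^5)$ per site. The local energy is $\sum_m[w_m+O(\gamma^5)]D_m$, where $w_m$ now contains the additional term $\delta/2$. Per site it contributes
$$\delta x+\overline{w_m\langle D_m\rangle_y}\,\Big|_{\delta=0}+2\gamma^4\,\frac{{\rm Cov}(\Gamma,\Lambda)}M+O(\gamma^5+\gamma|\delta|).$$
The covariance term tends to $-2\gamma^4q_\infty$. By Eqs. (16) and (17), the total is $f(\rho)+O(\gamma^5+\gamma|\delta|)$.

The mean density of $\Psi$ is $\rho+O(\gamma)$, and it takes every value in $(0,1)$ as $y$ varies. Since $e$ is convex, its value at the mean density is at most the trial energy per site. Hence $e\le f+O(\gamma^5+\gamma|\delta|)$ at all densities. By convexity the same bound holds with $f^{**}$ in place of $f$. This completes the proof of Theorem 2. ∎

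## IV. Commensurate particle densities

We now take the golden mean and the commensurate densities $\rho_i=[(\sqrt5-1)/2]^i$ of Ref. [3].

### A. The splitting of the first-order transition

For $\delta\ge0$ the envelope $f^{**}$ vanishes. For $\delta\le-B\gamma^4/2$ the function $f$ is convex, because
$$f''=2\big[-\delta+B\gamma^4(1-6x)\big].$$
In between, $f$ has two degenerate minima, at the densities with $x=x^*\equiv-\delta/(2B\gamma^4)$. Then $f^{**}=f$ for $x\le x^*$, and $f^{**}=-\delta^2/(4B\gamma^4)$ for $x\ge x^*$.

The flat part describes a dilute liquid of particles coexisting with a dilute liquid of holes. A homogeneous liquid of density $\rho$ enters this region at
$$V_{\rm coex}(\rho)=-\|h\|+2B\gamma^4\rho(1-\rho)\approx-2-0.5756\,\mu^2+\big[0.0046+0.3306\,\rho(1-\rho)\big]\mu^4.\tag{21}$$
The region ends in a critical point at $\rho=1/2$. On the scale $\mu^4$, the kink of the clean energy at $V=-2$ is thus replaced by a parabola between $V_{\rm coex}$ and $-\|h\|$. Theorem 2 resolves energies only to $o(\mu^4)$, so it does not exclude a rounding of the two-liquid coexistence on a finer scale. The line $V=-\|h\|$ is exact.

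Theorem 2 also bounds the Peierls gap. The function $f^{**}$ is continuously differentiable, with second derivative $O(|\delta|+\gamma^4)$. By convexity of $e$, the charge gap $e'(\rho+)-e'(\rho-)$ is therefore $o(|\delta|+\gamma^4)$ at any fixed density. For free fermions at $\rho_1$ it is approximately $2\mu$.

### B. The Peierls-like transition

Here we use the usual low-energy description, which we do not prove. At a commensurate density the potential pins the liquid if the Luttinger parameter satisfies $K<2$, and it is irrelevant for $K>2$ [3,4].

Near $V=-2$ and $\mu=0$, a phase gradient $k$ costs the energy $xk^2$ per site, as in the isotropic ferromagnet. Combining this stiffness with the compressibility $1/f''$ [17] gives, for $K\gg1$,
$$K=\pi\sqrt{\frac{2x}{f''}}=\pi\sqrt{\frac{x}{-\delta+B\gamma^4(1-6x)}}.\tag{22}$$
On the line (21) this is of order $\mu^{-2}$. At fixed $\rho_i$ and small $\mu$, the liquid is therefore metallic all the way to the coexistence line.

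The situation changes when $\rho_i$ is as small as $\gamma^4$ and $|\delta|$. For two particles, the construction of Sec. III leaves a weak potential of short range,
$$-\delta\sum_mn_mn_{m+1}+B\gamma^4\sum_mF_m,$$
apart from the constant $\delta N$. Its sum over the separation is $c=B\gamma^4-\delta$. The dilute system is thus a Lieb-Liniger gas [18] with coupling $c$ and mean-field energy $c\rho^2$, in agreement with Eq. (7). In this gas $K=2$ at $c/\rho=\eta\approx3.5$ [19].

The chemical potential of the gas, measured from $\delta$, is $O(\rho^2)$. To first order in $\rho$, the coexistence line therefore coincides with $V=-\|h\|$. The metal occupies the region
$$-\|h\|<V<-\|h\|-B\gamma^4+\eta\rho_i.\tag{23}$$
At $\mu\to0$ the Peierls-like transition lies at $V\approx-2+\eta\rho_i$. It differs from the half-filling value $-\sqrt2$ because $K$ depends on the density, as is known for the clean chain [17]. The new feature is the repulsion $B\gamma^4$ induced by the potential. It makes the two boundaries in Eq. (23) meet at
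$$\mu_{\max}=\sin\frac\alpha2\,\Big(\frac{\eta\rho_i}B\Big)^{1/4}\approx2.1\,\rho_i^{1/4}.\tag{24}$$
For large $i$ the metal thus disappears far below the single-particle transition at $\mu=1$.

### C. Phase diagram and comparison with the DMRG data

At small $\mu$ and increasing attraction, the system passes from the Peierls insulator to the metal, then to the narrow two-liquid region, and at $V=-\|h\|$ to the completely separated insulator.

This agrees with the observations of Ref. [3]. No shift of the transition at $V=-2$ was seen there for $\mu\lesssim0.2$, and Eq. (9) gives a shift of only $0.023$ at $\mu=0.2$. At larger $\mu$ the extended region was found to reach $V\approx-2.5$, and the truncated series (9) gives $-2.46$ at $\mu=0.9$. The metallic region for $\rho_4$ ended at smaller $\mu$ than that for $\rho_3$, which is the trend of Eq. (24).

These comparisons are only indicative. We have not estimated $\mu_0$, and $\rho_3$ and $\rho_4$ are too large for Eq. (24) to be quantitative.

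## V. Conclusions

We have proved that, for the golden mean and weak potential, the interacting Aubry-André chain separates completely exactly when $|V|\ge\|h\|$. Beyond this line the phase sensitivity vanishes in the thermodynamic limit at every density. Next to it, the ground-state energy is the convex envelope of an explicit quartic polynomial, up to $o(|\delta|+\mu^4)$. For arbitrary $\mu$ we have given two-sided bounds on the boundary, whose ratio tends to one for both small and large $\mu$.

Within Luttinger-liquid theory, these results also fix the Peierls-like line and the end point of the metal at small commensurate densities. Two questions remain open: whether $U_c=\|h\|$ holds up to $\mu=1$, and how to prove a nonzero stiffness of the metal in the thermodynamic limit.

## References

[1] S. Aubry and G. André, Ann. Israel Phys. Soc. **3**, 133 (1980).

[2] J. C. Chaves and I. I. Satija, Phys. Rev. B **55**, 14076 (1997).

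[3] C. Schuster, R. A. Römer, and M. Schreiber, Phys. Rev. B **65**, 115114 (2002).

[4] J. Vidal, D. Mouhanna, and T. Giamarchi, Phys. Rev. Lett. **83**, 3908 (1999).

[5] P. Naldesi, E. Ercolessi, and T. Roscilde, SciPost Phys. **1**, 010 (2016).

[6] T. Cookmeyer, J. Motruk, and J. E. Moore, Phys. Rev. B **101**, 174203 (2020).

[7] M. Gonçalves, J. H. Pixley, B. Amorim, E. V. Castro, and P. Ribeiro, arXiv:2304.09197.

[8] *Effective Luttinger parameter and Kane-Fisher effect in quasiperiodic systems*, arXiv:2404.05711.

[9] V. Mastropietro, Commun. Math. Phys. **201**, 81 (1999); arXiv:1604.08264; arXiv:2102.07822.

[10] F. C. Alcaraz and A. L. Malvezzi, J. Phys. A **28**, 1521 (1995).

[11] H. P. Zhang and Z. Song, arXiv:2609.29728.

[12] M. Cerezo, R. Rossignoli, N. Canosa, and C. A. Lamas, arXiv:1809.00743.

[13] J. Barta, C. R. Acad. Sci. Paris **204**, 472 (1937).

[14] E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. (N.Y.) **16**, 407 (1961).

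[15] C. Kipnis and C. Landim, *Scaling Limits of Interacting Particle Systems* (Springer, Berlin, 1999), Chap. 7.

[16] B. Simon, *The Statistical Mechanics of Lattice Gases*, Vol. I (Princeton University Press, Princeton, 1993), Chap. V.

[17] F. D. M. Haldane, Phys. Rev. Lett. **45**, 1358 (1980); **47**, 1840 (1981).

[18] E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963).

[19] H. P. Büchler, G. Blatter, and W. Zwerger, Phys. Rev. Lett. **90**, 130401 (2003).
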